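# A short proof of Manin's conjecture for certain Châtelet surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Destagnol proved Manin's conjecture, with Peyre's constant, for the Châtelet surfaces $y_1^2+y_2^2=F(x,1)$, where $F$ is the product of two non-proportional linear forms and a quadratic form irreducible over $\mathbb Q(i)$. We give a short elementary proof of this theorem. Points are counted fibre by fibre, and all local complications are absorbed into one slowly growing modulus. The leading constant appears directly as an adelic integral, in which Hilbert reciprocity produces the Brauer–Manin condition. Neither descent on torsors nor a sieve bound of Nair's type is needed.

**Contents**

1. Introduction
2. Estimates for a sum attached to the conic fibres
3. Properties of the values $F_i(\mathbf x)$
4. Proof of Theorem 2.1
5. Proof of Theorem 1.1
6. Peyre's constant: proof of Theorem 2.2

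## 1. Introduction

A Châtelet surface is a smooth proper model of an affine surface $y_1^2-ay_2^2=F(x,1)$, where $a$ is not a square and $F$ is a separable binary quartic form. Colliot-Thélène, Sansuc and Swinnerton-Dyer [CSS] showed that the Brauer–Manin obstruction explains every failure of the Hasse principle or of weak approximation on such a surface.

In this paper $a=-1$ and $F=F_1F_2F_3$, with $F_i\in\mathbb Z[x_1,x_2]$. The forms $F_1,F_2$ are linear and not proportional, and $F_3$ is quadratic and irreducible over $\mathbb Q(i)$. The surface $S$ is the conic bundle over $\mathbb P^1$ given by
$$y_1^2+y_2^2=t^2F(\mathbf x),\qquad (y_1,y_2,t)\ne0,\quad \mathbf x=(x_1,x_2)\neq0,\tag{1.1}$$
where $(y_1,y_2,t;\mathbf x)$ is identified with $(\lambda y_1,\lambda y_2,\lambda\mu^{-2}t;\mu\mathbf x)$ for $\lambda\mu\neq0$. Its anticanonical morphism is $\psi=[tx_2^2:tx_1x_2:tx_1^2:y_1:y_2]$. Let $H_4$ be the height on $\mathbb P^4(\mathbb Q)$ attached to the norm
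$$\max\{|\xi_0|,|\xi_1|,|\xi_2|,|\xi_3|/\delta,|\xi_4|/\delta\},\tag{1.2}$$
where $\delta^2$ is the product, over $i=1,2,3$, of the sum of the absolute values of the coefficients of $F_i$. Put
$$N(B)=\#\{P\in S(\mathbb Q): H_4(\psi(P))\le B\}.$$
Manin's conjecture predicts that $N(B)\sim c_SB\log B$. The expected constant $c_S$, due to Peyre [P1, P2] and Batyrev–Tschinkel [BaT], is recalled in Section 6.

Browning [Br] obtained an upper bound of the right order. For $a=-1$, other factorisation types were settled by La Bretèche, Browning and Peyre [BBP], by La Bretèche and Browning [BB4], and by La Bretèche and Tenenbaum [BT]. The present type is due to Destagnol [De]. More recently, Woo [Wo] obtained an asymptotic formula for all Châtelet surfaces over $\mathbb Q$, and compared its constant with Peyre's in a special case. Our purpose is to give a simpler proof of Destagnol's theorem.

**Theorem 1.1.** *As $B\to\infty$, we have $N(B)\sim c_SB\log B$, where $c_S>0$ is Peyre's constant.*

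*Remark.* The hypotheses and the height are those of [De, Théorème 1.1]. In particular, the forms need not be primitive. No result of [De] is used. The only outside inputs are textbook number theory and the classical description of the Picard and Brauer groups of a conic bundle.

The proof in [De] passes to torsors through a splitting identity for the two-squares function and several Möbius inversions. It then needs a separate $2$-adic analysis, mean values that are uniform in the forms, and the Nair-type bounds of [BB1]. The constant is identified by means of Cox rings and by undoing the inversions prime by prime.

Here we count the fibres with $\mathbf x$ of size $X$ after fixing $\mathbf x$ modulo a high power of every prime up to $(\log\log X)^3$. This has three effects.

- The small primes contribute only a periodic weight. At the remaining primes the $F_i(\mathbf x)$ are coprime, and the density of points on the fibre agrees with the two-squares function up to a factor $1+o(1)$ for almost all $\mathbf x$. The forms therefore stay fixed throughout.
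- Every upper bound may lose a factor $(\log X)^{o(1)}$, so Rankin's trick can replace the sieve.
- Up to an explicit constant, the mean of the periodic weight is the Tamagawa volume of the Brauer–Manin set.

Several ingredients are borrowed. The splitting of the divisors follows Heath-Brown [HB], as it does in [De]. The lattice argument is Daniel's [Da]; see also [BB2]. Lemma 4.1 is a weak form of an estimate of Hooley [Ho]. The growing modulus is Green and Tao's $W$-trick, in the form used by Matthiesen [Ma], and the removal of integers with a large smooth part goes back to Erdős [Er]. Summation over conic fibres is used in [BB3, FLS] and in part of [Wo]. We prove what we need from these methods.

## 2. Estimates for a sum attached to the conic fibres

Let $\chi$ be the non-principal character modulo $4$ and let $r_0=1*\chi$, so that $4r_0(n)$ counts the representations of $n$ as a sum of two squares. We write $\|\mathbf x\|=\max\{|x_1|,|x_2|\}$, and $\mathcal P$ for the set of primitive vectors of $\mathbb Z^2$. The functions $\tau$ and $\omega$ are extended evenly to negative integers. Implied constants may depend on the $F_i$ and on a fixed exponent $A$.

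Define a multiplicative function $g$ by
$$g(p^\nu)=1+\nu\,\frac{p-1}{p+1}\quad\text{if }p\equiv1\bmod4,\qquad g(p^\nu)=r_0(p^\nu)\quad\text{otherwise}.$$
It measures the density of rational points on the conic $y_1^2+y_2^2=nt^2$ (Lemma 5.1). Since $(p-1)/(p+1)\ge(1-1/p)^2$, we have
$$(\varphi(n)/n)^2\,r_0(n)\le g(n)\le r_0(n)\le\tau(n).\tag{2.1}$$
The sum to be estimated is
$$G(X)=\sum_{\substack{\mathbf x\in\mathcal P,\ \|\mathbf x\|\le X\\F(\mathbf x)>0}}g(F(\mathbf x)).$$

Give $\mathcal P_p=\mathbb Z_p^2\smallsetminus p\mathbb Z_p^2$ its uniform probability measure. For $w\ge2$ let
$$\mathcal X_w=\{\mathbf x_\infty\in[-1,1]^2:F(\mathbf x_\infty)>0\}\times\prod_{p\le w}\mathcal P_p,$$
with Lebesgue measure on the first factor. Almost everywhere on $\mathcal X_w$ we define
$$k_i=\prod_{p\le w}p^{\nu_p(F_i(\mathbf x_p))},\qquad \varepsilon_i=(-1,F_i(\mathbf x_\infty))_\infty\prod_{p\le w}(-1,F_i(\mathbf x_p))_p,$$
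where $(\cdot,\cdot)_v$ is the Hilbert symbol. Put $k=k_1k_2k_3$ and
$$W=g(k)(1+\varepsilon_1)(1+\varepsilon_2)(1+\varepsilon_3),\qquad I(w)=\int_{\mathcal X_w}W.$$

**Theorem 2.1.** *Let $w=(\log\log X)^3$. As $X\to\infty$,*
$$G(X)=(1+o(1))\frac{I(w)}{\zeta(2)}X^2+o(X^2).$$

The next result interprets the constant. Its proof is independent of the counting argument.

**Theorem 2.2.** *We have $\lim_{w\to\infty}I(w)=\frac\pi2\zeta(2)c_S>0$.*

We use the following standard facts; see [MV] for (a)–(c).

- **(a)** Mertens' estimates hold. For a non-principal character $\vartheta$, the series $\sum_p\vartheta(p)/p$ converges, and $\prod_p(1-\vartheta(p)/p)^{-1}$ converges to $L(1,\vartheta)\neq0$.
- **(b)** For $n\le N$ and $N\geq16$, we have $n/\varphi(n)\ll\log\log N$ and $\log\tau(n)\ll\log N/\log\log N$.
- **(c)** We have $\sum_{n\le N}\tau(n)^A\ll N(\log2N)^{O(1)}$. For fixed $0<\theta<2$, we have $\sum_{n\le N}\theta^{\Omega(n)}\ll N(\log2N)^{\theta-1}$.
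- **(d)** Let $\lambda(\Gamma)$ be the least norm of a non-zero vector in a lattice $\Gamma\subset\mathbb R^2$. Then $\lambda(\Gamma)^2\le\det\Gamma$. Any translate of $\Gamma$ has $\operatorname{vol}(\mathcal R)/\det\Gamma+O(1+X/\lambda(\Gamma))$ points in a convex set $\mathcal R\subset[-X,X]^2$.

## 3. Properties of the values $F_i(\mathbf x)$

Let $\Delta$ be the discriminant of $F_3$. Neither $\Delta$ nor $-\Delta$ is a square, so the primitive character $\chi'$ attached to $\mathbb Q(\sqrt{-\Delta})$ is non-principal.

Call a prime *good* if it does not divide $2\operatorname{disc}(F)$. A good prime $p$ divides at most one $F_i(\mathbf x)$ when $\mathbf x\in\mathcal P_p$. Let $\rho_i(d)$ be the number of zeros of $F_i$ in $\mathbb P^1(\mathbb Z/d\mathbb Z)$. For $p$ good and $\nu\ge1$, Hensel's lemma gives
$$\rho_1(p^\nu)=\rho_2(p^\nu)=1,\qquad\rho_3(p^\nu)=1+\chi(p)\chi'(p).\tag{3.1}$$
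Since $F$ is separable, Hensel's lemma also gives, uniformly for all $p$ and $\nu$,
$$\operatorname{vol}\{\mathbf x\in\mathcal P_p:p^\nu\mid F(\mathbf x)\}\ll p^{-\nu}.\tag{3.2}$$

**Lemma 3.1.** *For $V\ge1$ and $n\ne0$,*
$$\#\{\mathbf x\in\mathbb Z^2:\|\mathbf x\|\le V,\ F_i(\mathbf x)=n\}\ll V^{2-\deg F_i}\tau(n)\log2V.\tag{3.3}$$
*Moreover,*
$$\sum_{\|\mathbf x\|\le V,\ F(\mathbf x)\neq0}\tau(F(\mathbf x))^A\ll V^2(\log2V)^{O(1)}.\tag{3.4}$$

*Proof.* The bound (3.3) is clear for $i=1,2$. Write $F_3=ax_1^2+bx_1x_2+cx_2^2$. If $F_3(\mathbf x)=n$, then $2ax_1+(b+\sqrt\Delta)x_2$ is an integer of $\mathbb Q(\sqrt\Delta)$ of norm $4an$. There are $O(\tau(n))$ possibilities for the ideal it generates. Its two conjugates are $\ll V$ in absolute value, and hence also $\gg1/V$. By the structure of the unit group, an ideal has $O(\log2V)$ such generators. This proves (3.3).

The bound (3.4) follows from (3.3), (c) and the inequality $\tau(F(\mathbf x))^A\le\sum_i\tau(F_i(\mathbf x))^{3A}$. $\square$

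From here to the end of Section 4, $X$ is large and
$$\ell=\log\log X,\qquad w=\ell^3,\qquad u=\frac{\ell}{\sqrt{\log\ell}},\qquad z=X^{1/(4u)}.$$
Every prime $p>w$ is good. The parameter $u$ is chosen so that
$$e^{O(u)}=(\log X)^{o(1)},\qquad \ell^{-u}e^{O(\ell)}\ll(\log X)^{-A}\ \text{ for every }A.\tag{3.5}$$
Let $[n]_y$ denote the largest divisor of $n$ having no prime factor greater than $y$.

**Lemma 3.2.** *For $y\in\{w,z\}$ and every $A$,*
$$\sum_{d=[d]_y>y^u}\frac{3^{\omega(d)}}d\ll(\log X)^{-A}.$$

*Proof.* Let $\sigma=\log\ell/\log y\le1/3$. By convexity, $p^\sigma\le1+\ell\log p/\log y$ for $p\le y$, and so $\sum_{p\le y}p^{\sigma-1}\ll\ell$. The sum is therefore at most
$$y^{-\sigma u}\prod_{p\le y}(1-p^{\sigma-1})^{-3}\le\ell^{-u}e^{O(\ell)}.\qquad\square$$

Call an integer $n\ne0$ *regular* if
$$[n]_w\le w^u,\qquad[n]_z\le z^u,\qquad\omega(n)\le\ell^2,\qquad|n|/[n]_w\text{ is not a square}.$$
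A vector $\mathbf x\in\mathbb Z^2$ with $F(\mathbf x)\ne0$ is *regular* if all three $F_i(\mathbf x)$ are regular, and *irregular* otherwise.

**Lemma 3.3.** *For every $A$,*
$$\sum_{\|\mathbf x\|\le X,\ \mathbf x\text{ irregular}}\tau(F(\mathbf x))^2\ll X^2(\log X)^{-A}.$$

*Proof.* Let $X\le N\le X^3$. By Lemma 3.2, the first two conditions fail for $O(N(\log X)^{-A})$ integers $|n|\le N$. The third fails for $\ll2^{-\ell^2}\sum_{n\le N}\tau(n)$ of them. Among those satisfying the first condition, the fourth fails for $O(w^u\sqrt N)$. So there are $O(N(\log X)^{-A})$ irregular integers $|n|\le N$, for every $A$.

By (3.3), (c) and the Cauchy–Schwarz inequality, there are then $O(X^2(\log X)^{-A})$ irregular vectors with $\|\mathbf x\|\le X$, again for every $A$. A second application of Cauchy–Schwarz, with (3.4), completes the proof. $\square$

## 4. Proof of Theorem 2.1

### 4.1. Extraction of the small primes

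Put
$$q=\prod_{p\le w}p^{\lfloor w\rfloor},\qquad Y=X^{1/2}q^{-6}.$$
Then $q$ exceeds any fixed power of $\log X$, and $\log q\le\ell^7$. Also $w^u\le2^{\lfloor w\rfloor-2}\le q$. Let $\varphi_2(q)=q^2\prod_{p\le w}(1-p^{-2})$ be the number of primitive classes in $(\mathbb Z/q\mathbb Z)^2$.

A point of $\mathcal X_w$ determines signs $\eta_i=\operatorname{sgn}F_i(\mathbf x_\infty)$ and a primitive class $\mathbf a$ modulo $q$. This divides $\mathcal X_w$ into at most $4q^2$ *cells* $(\boldsymbol\eta,\mathbf a)$.

Let $\mathcal X^*\subset\mathcal X_w$ be the set where $k_1,k_2,k_3\le w^u$. On this set $\nu_p(F_i(\mathbf x_p))\le\lfloor w\rfloor-2$, so the class $\mathbf a$ determines $F_i(\mathbf x_p)$ up to a factor in $1+p^2\mathbb Z_p$. Hence $\mathcal X^*$ is a union of cells, on each of which $k_i$, $\varepsilon_i$ and $W$ are constant. By (b),
$$W\le8g(k)\le8\tau(k)\le e^{O(u)}\quad\text{on }\mathcal X^*.\tag{4.1}$$
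Outside $\mathcal X^*$ we have $k^{1/3}>\ell^u$. So (3.2) and (3.5) give
$$0\le I(w)-\int_{\mathcal X^*}W\ll\ell^{-u}\int_{\mathcal X_w}\tau(k)k^{1/3}\ll\ell^{-u}\prod_{p\le w}\bigl(1+O(p^{-2/3})\bigr)\le\ell^{-u}e^{O(\ell)}=o(1).\tag{4.2}$$

Map each vector $\mathbf x$ occurring in $G(X)$ to the point $(\mathbf x/X,(\mathbf x)_{p\le w})$ of $\mathcal X_w$. Let $\mathcal B$ be the set of those that land in $\mathcal X^*$; it contains all the regular ones. We have $k_i=[F_i(\mathbf x)]_w$, and we write
$$|F_i(\mathbf x)|=k_in_i.$$
The integers $n_1,n_2,n_3,q$ are pairwise coprime. Since $(-1,n)_p=\chi(p)^{\nu_p(n)}$ for odd $p$, Hilbert reciprocity gives
$$\chi(n_i)=\prod_{p>w}(-1,F_i(\mathbf x))_p=\varepsilon_i.\tag{4.3}$$

Suppose that $\mathbf x\in\mathcal B$ is regular. Then $\varphi(n_i)/n_i\ge1-\ell^2/w=1-1/\ell$, and (2.1) gives
$$g(F(\mathbf x))=(1+O(1/\ell))\,g(k)r_0(n_1)r_0(n_2)r_0(n_3).$$
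Each $n_i$ is odd and not a square. Pairing the divisors $d_i$ and $n_i/d_i$ and using (4.3), we obtain
$$g(k)r_0(n_1)r_0(n_2)r_0(n_3)=W\sum_{d_i\mid n_i,\ d_i\le\sqrt{n_i}}\chi(d_1d_2d_3).$$
The terms with $d_1>Y$ add up to $g(k)(1+\varepsilon_1)C(n_1)r_0(n_2n_3)$, where
$$C(n)=\sum_{d\mid n,\ Y<d\le\sqrt n}\chi(d).$$
We therefore put
$$G_0=\sum_{\mathbf x\in\mathcal B\text{ regular}}|C(n_1)|\,r_0(n_2n_3),\qquad G_1=\sum_{\mathbf x\in\mathcal B}W\sum_{\substack{d_i\mid n_i,\ d_i\le\sqrt{n_i}\\d_1\le Y}}\chi(d_1d_2d_3).$$
An irregular vector contributes $O(\tau(F(\mathbf x)))$ to each of $G(X)$ and $G_1$. Since $g$ and $r_0$ are non-negative, Lemma 3.3 and (4.1) give
$$G(X)=(1+O(1/\ell))\bigl(G_1+O(e^{O(u)}G_0)\bigr)+o(X^2).\tag{4.4}$$

### 4.2. Treatment of $G_0$

**Lemma 4.1.** *Suppose that $N^{1/4}\le Y\le N^{1/2}$, and let $\kappa=1+\log(\sqrt N/Y)$. Then*
$$\sum_{n\le N}|C(n)|\ll\kappa N(\log N)^{-1/40}.$$

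*Proof.* For $d,d'\le\sqrt N$, the interval $[\max(d,d')^2,N]$ contains $(N-\max(d,d')^2)/[d,d']+O(1)$ multiples of $[d,d']$. Expanding the square therefore gives
$$\sum_{n\le N}C(n)^2=\int_0^N\sum_{Y<d,d'\le\sqrt s}\frac{\chi(dd')}{[d,d']}\,ds+O(N).$$
Since $(d,d')=\sum_{e\mid(d,d')}\varphi(e)$, the integrand equals
$$\sum_{e\le\sqrt N}\varphi(e)\Biggl(\sum_{\substack{Y<d\le\sqrt s\\e\mid d}}\frac{\chi(d)}d\Biggr)^2\le\sum_{e\le\sqrt N}\frac e{\max(e,Y)^2}\ll\kappa.$$
Here we used that the non-zero terms of the inner sum alternate in sign and decrease in size. Thus $\sum_{n\le N}C(n)^2\ll\kappa N$.

Next we bound the support of $C$. Let $K=\frac43\log\log N$. By (c) with $\theta=4/3$, the number of $n\le N$ with $\Omega(n)>K$ is
$$\ll(4/3)^{-K}N(\log N)^{1/3}\le N(\log N)^{-1/20}.$$
By (c) with $\theta=1/2$, the number of $n\le N$ with $\Omega(n)\le K$ and $C(n)\ne0$ is at most
$$2^K\sum_{Y<d\le\sqrt N}2^{-\Omega(d)}\sum_{e\le N/d}2^{-\Omega(e)}\ll\kappa N(\log N)^{\frac43\log2-1}\le\kappa N(\log N)^{-1/20}.$$
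The lemma follows by the Cauchy–Schwarz inequality. $\square$

**Lemma 4.2.** *We have $G_0\ll X^2(\log X)^{-1/50}$.*

*Proof.* For $m\neq0$, let $\mathcal D_m$ be the set of positive integers coprime to $m$ whose prime factors all lie in $(w,z]$. For $\mathbf x\in\mathbb Z^2$ with $F_1(\mathbf x)=m$, put
$$M(\mathbf x)=\sum_{\substack{d\in\mathcal D_m,\ d\le\sqrt X\\d\mid F_2(\mathbf x)F_3(\mathbf x)}}\chi(d).$$

If $\mathbf x$ is regular, the largest divisor $D\in\mathcal D_m$ of $F_2(\mathbf x)F_3(\mathbf x)$ is at most $z^{2u}=\sqrt X$. Hence $M(\mathbf x)=r_0(D)\ge0$. If moreover $\mathbf x\in\mathcal B$, then $D=[n_2n_3]_z$. The integer $n_2n_3\ll X^3$ has $O(u)$ prime factors greater than $z$, counted with multiplicity, so
$$r_0(n_2n_3)\le e^{O(u)}M(\mathbf x).$$

We insert this bound in $G_0$ and extend the sum, by positivity, to all regular vectors with $\|\mathbf x\|\le X$. Lemma 3.3 then allows us to add irregular vectors. This gives
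$$G_0\le e^{O(u)}\Biggl(\sum_{\substack{0<|m|\le cX\\ [m]_w\le w^u}}\Bigl|C\Bigl(\frac{|m|}{[m]_w}\Bigr)\Bigr|\sum_{\substack{\|\mathbf x\|\le X,\ F(\mathbf x)\ne0\\F_1(\mathbf x)=m}}M(\mathbf x)+O\Bigl(\frac{X^2}{\log X}\Bigr)\Biggr),\tag{4.5}$$
where $c\ge1$ depends only on $F_1$.

The vectors with $\|\mathbf x\|\le X$ and $F_1(\mathbf x)=m$, if there are any, form a progression $\mathbf x_0+j\mathbf e$ with $0\le j<J\ll X$. Here $\mathbf e$ is a primitive zero of $F_1$. At most one term of the progression is a zero of $F$.

Let $d\in\mathcal D_m$. Then $(\mathbf x_0,\mathbf e)$ is a basis modulo $d$, and $F_2(\mathbf e)F_3(\mathbf e)$ is coprime to $d$. By (3.1), the condition $d\mid F_2F_3(\mathbf x_0+j\mathbf e)$ defines exactly
$$\rho(d)=\prod_{p\mid d}\bigl(2+\chi(p)\chi'(p)\bigr)\le3^{\omega(d)}$$
classes $j$ modulo $d$. The inner sum in (4.5) is therefore
$$J\sum_{d\in\mathcal D_m,\ d\le\sqrt X}\frac{\chi(d)\rho(d)}d+O(X^{2/3}).$$
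By Lemma 3.2, removing the condition $d\le\sqrt X$ changes the sum over $d$ by $O(1)$. By (a) and (b), the completed sum is
$$\prod_{w<p\le z,\ p\nmid m}\Bigl(1+\frac{2\chi(p)+\chi'(p)}p+O(p^{-2})\Bigr)\ll\prod_{p\mid m}\bigl(1+O(1/p)\bigr)\ll\ell^{O(1)}.$$
So the inner sum in (4.5) is $O(X\ell^{O(1)})$.

Finally, Lemma 4.1 applies with $N=cX/k_1$ and $\kappa\ll\ell^7$ whenever $k_1\le w^u$. It gives
$$\sum_{k_1\le w^u}\ \sum_{n\le cX/k_1}|C(n)|\ll\ell^{O(1)}X(\log X)^{-1/40}.$$
The lemma follows from (4.5) and (3.5). $\square$

### 4.3. Treatment of $G_1$ and end of the proof of Theorem 2.1

For $\xi\in\mathbb P^1(\mathbb Z/d\mathbb Z)$, let $\Lambda_\xi\subset\mathbb Z^2$ be the lattice of vectors congruent modulo $d$ to a multiple of a representative of $\xi$. Put $\Psi(d)=d\prod_{p\mid d}(1+1/p)$.

**Lemma 4.3.** *Let $(d,q)=1$, let $\mathbf a$ be a primitive class modulo $q$, and let $\mathcal R\subset[-X,X]^2$ be convex. Then*
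$$\#\{\mathbf x\in\mathcal P\cap\Lambda_\xi\cap\mathcal R:\mathbf x\equiv\mathbf a\bmod q\}=\frac{\operatorname{vol}(\mathcal R)}{\zeta(2)\varphi_2(q)\Psi(d)}+O\Bigl(\frac{\tau(d)X\log X}{\lambda(\Lambda_\xi)}\Bigr).$$

*Proof.* In a suitable basis of $\mathbb Z^2$ we have $\Lambda_\xi=\mathbb Z\times d\mathbb Z$. Hence $\Gamma_m=\Lambda_\xi\cap m\mathbb Z^2$ has determinant $m^2d/(m,d)$ and is contained in $\frac m{(m,d)}\Lambda_\xi$.

If $(m,q)=1$, the points of $\Gamma_m$ congruent to $\mathbf a$ form a coset of $q\Gamma_m$ that does not contain $0$. By (d), the number of them in $\mathcal R$ is
$$\frac{\operatorname{vol}(\mathcal R)\,(m,d)}{q^2m^2d}+O\Bigl(\frac{X(m,d)}{m\lambda(\Lambda_\xi)}\Bigr).$$
The term $O(1)$ of (d) is not needed. Indeed, when $\lambda(\Gamma_m)>X$ there are no such points, and the main term is $O(X^2/\lambda(\Gamma_m)^2)$.

Multiply by $\mu(m)$ and sum over the $m\le X$ coprime to $q$. The errors add up to the stated bound. Extending the main term to all $m$ costs $O(\tau(d)X/d)$, which is acceptable. It remains to note that
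$$\sum_{(m,q)=1}\frac{\mu(m)(m,d)}{q^2m^2d}=\frac1{\zeta(2)\varphi_2(q)\Psi(d)}.\qquad\square$$

Call $\mathbf d=(d_1,d_2,d_3)$ *admissible* if $d_1,d_2,d_3,q$ are pairwise coprime, and write $d=d_1d_2d_3$. Let
$$\mathfrak S(D_1,D_2,D_3)=\sum_{\substack{\mathbf d\text{ admissible}\\d_i\le D_i}}\frac{\chi(d)\rho_3(d_3)}{\Psi(d)}.$$

**Lemma 4.4.** *Uniformly for $D_1,D_2,D_3\ge X^{1/5}$, we have $\mathfrak S(D_1,D_2,D_3)=1+o(1)$.*

*Proof.* Write the summand as $f(\mathbf d)/d$, with $f(\mathbf d)=0$ if $\mathbf d$ is not admissible. The function $f$ is multiplicative in three variables. Its generating series $A_p(T_1,T_2,T_3)$ at $p$ is $1$ for $p\le w$, and
$$A_p=1+\frac p{p+1}\sum_{i=1}^3\rho_i(p)\frac{\chi(p)T_i}{1-\chi(p)T_i}\qquad(p>w).$$
Write $f=f_0*h$, where $f_0(\mathbf d)=\chi(d_1)\chi(d_2)(\chi*\chi')(d_3)$. The generating series of $h$ at $p$ is
$$A_p\cdot(1-\chi'(p)T_3)\prod_{i=1}^3(1-\chi(p)T_i).$$
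This is a polynomial of degree at most $4$ with bounded coefficients. For $p>w$, its linear coefficients are $O(1/p)$ by (3.1). Hence
$$\sum_{\mathbf e}|h(\mathbf e)|(e_1e_2e_3)^{-3/4}\ll16^w=X^{o(1)}.$$

The hyperbola method gives $\sum_{n\le D}(\chi*\chi')(n)\ll\sqrt D$. By partial summation, for all $D_i>0$,
$$\sum_{d_i\le D_i}\frac{f_0(\mathbf d)}d=\mathcal L+O\bigl((\min_iD_i)^{-1/4}\bigr),\qquad\mathcal L=L(1,\chi)^3L(1,\chi').$$
Applying this with $D_i/e_i$ in place of $D_i$, and then using (a), we find
$$\mathfrak S=\mathcal L\sum_{\mathbf e}\frac{h(\mathbf e)}{e_1e_2e_3}+O(16^wX^{-1/20})=\prod_{p>w}A_p\Bigl(\frac1p,\frac1p,\frac1p\Bigr)+o(1).$$
The factors are $1+(3\chi(p)+\chi'(p))/p+O(p^{-2})$. By (a), the product tends to $1$ as $w\to\infty$. $\square$

We now evaluate $G_1$ on one cell $(\boldsymbol\eta,\mathbf a)$ of $\mathcal X^*$ at a time, summing over $\mathbf d$ last. Only admissible triples occur, and they satisfy
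$$d_1\le Y,\qquad d_2\ll X^{1/2},\qquad d_3\ll X,\qquad\text{so that}\quad d\ll X^2q^{-6}.\tag{4.6}$$

The sign conditions and the inequalities $d_i\le\sqrt{n_i}$ say that $\mathbf x$ lies in
$$\mathcal R_{\mathbf d}=\{\mathbf x\in[-X,X]^2:\eta_iF_i(\mathbf x)\ge k_id_i^2\ \ (i=1,2,3)\}.$$
The third inequality defines the empty set, the exterior of an ellipse, or two disjoint convex sets. By additivity, Lemma 4.3 applies to $\mathcal R_{\mathbf d}$.

The conditions $d_i\mid F_i(\mathbf x)$ say that the class of $\mathbf x$ in $\mathbb P^1(\mathbb Z/d\mathbb Z)$ is one of $\rho_3(d_3)\le\tau(d)$ points $\xi$. The contribution of the cell to $G_1$ is therefore
$$\frac W{\zeta(2)\varphi_2(q)}\int_{\substack{\|\mathbf x\|\le X\\\eta_iF_i(\mathbf x)>0}}\mathfrak S(D_1,D_2,D_3)\,d\mathbf x+O(W\mathcal EX\log X).\tag{4.7}$$
Here $D_1=\min\{Y,\sqrt{|F_1(\mathbf x)|/k_1}\}$ and $D_i=\sqrt{|F_i(\mathbf x)|/k_i}$ for $i=2,3$. Also
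$$\mathcal E=\sum_{\mathbf d,\xi}\frac{\tau(d)}{\lambda(\Lambda_\xi)},$$
where $\mathbf d$ runs over the admissible triples satisfying (4.6).

To bound $\mathcal E$, group its terms according to a shortest non-zero vector $\mathbf b$ of $\Lambda_\xi$. This vector satisfies $d_i\mid F_i(\mathbf b)$ and $\|\mathbf b\|\le\sqrt d\ll Xq^{-3}$.

- A vector with $F(\mathbf b)\ne0$ contributes at most $\tau(F(\mathbf b))^5/\|\mathbf b\|$. By (3.4), all such vectors contribute $\ll Xq^{-3}(\log X)^{O(1)}$.
- If $F(\mathbf b)=0$, then $\mathbf b$ lies on the line $F_j=0$ for $j=1$ or $2$, and the other two forms do not vanish at $\mathbf b$. There are $O(X^{1/2})$ choices for $d_j$, and $X^{o(1)}$ choices for the other $d_i$ and for $\xi$. All such vectors contribute at most $X^{1/2+o(1)}$.

Thus $\mathcal E\ll Xq^{-3}(\log X)^{O(1)}$. By (4.1), the errors in (4.7), summed over the at most $4q^2$ cells, are
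$$\ll X^2q^{-1}(\log X)^{O(1)}=o(X^2).$$

In the integral in (4.7), the set where some $|F_i(\mathbf x)|\le X^{1/2}$ has area $O(X^{3/2})$. There we use the trivial bound $\mathfrak S\ll(\log X)^4$. Elsewhere $D_i\ge X^{1/5}$, and Lemma 4.4 applies. Summing over the cells, we obtain
$$G_1=(1+o(1))\frac{X^2}{\zeta(2)}\int_{\mathcal X^*}W+o(X^2).$$
Together with (4.2), (4.4) and Lemma 4.2, this proves Theorem 2.1. $\square$

## 5. Proof of Theorem 1.1

### 5.1. Passage to the fibres

For $n\ge1$, let $N_n(T)$ be the number of primitive triples $(y_1,y_2,t)\in\mathbb Z^3$ with $y_1^2+y_2^2=nt^2$ and $0<t\le T$.

A point of $S(\mathbb Q)$ has exactly two representatives (1.1) with $\mathbf x$ primitive, $(y_1,y_2,t)$ primitive and $t>0$. Since $|F(\mathbf x)|\le\delta^2\|\mathbf x\|^4$, its height is $t\|\mathbf x\|^2$. Only two rational points have $F(\mathbf x)=0$. Hence
$$N(B)=\frac12\sum_{\substack{\mathbf x\in\mathcal P,\ \|\mathbf x\|\le\sqrt B\\F(\mathbf x)>0}}N_{F(\mathbf x)}\Bigl(\frac B{\|\mathbf x\|^2}\Bigr)+O(1).\tag{5.1}$$

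**Lemma 5.1.** *For $n\geq1$ and $T\ge1$,*
$$N_n(T)=\frac4\pi g(n)T+O(\tau(n)^2T^{3/4})\qquad\text{and}\qquad N_n(T)\ll r_0(n)T.$$

*Proof.* For a given $t$, the number of pairs $(y_1,y_2)$ is four times the number of ideals of $\mathbb Z[i]$ of norm $nt^2$ that are divisible by no rational prime $p\mid t$. The number of ideals is a product of local factors. For $p\nmid t$ the factor is $r_0(p^{\nu_p(n)})$. For $p\mid t$ it is $2$ if $p\equiv1\bmod4$, and $0$ otherwise. In particular $N_n(T)\le r_0(n)N_1(T)$, so the second assertion follows from the first.

The Dirichlet series in $t$ is
$$4\prod_{p\not\equiv1(4)}r_0(p^{\nu_p(n)})\prod_{p\equiv1(4)}\Bigl(\nu_p(n)+\frac{1+p^{-s}}{1-p^{-s}}\Bigr)=4\zeta(s)L(s,\chi)U_n(s),$$
where
$$U_n(s)=\frac1{(1+2^{-s})\zeta(2s)}\prod_{p\not\equiv1(4)}r_0(p^{\nu_p(n)})\prod_{p\equiv1(4)}\Bigl(1+\nu_p(n)\frac{1-p^{-s}}{1+p^{-s}}\Bigr).$$
We have $U_n(1)=4g(n)/\pi^2$. Since $(1+p^{-3/4})/(1-p^{-3/4})\le2$ for $p\geq5$, the coefficients $b_n(j)$ of $U_n$ satisfy
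$$\sum_j|b_n(j)|j^{-3/4}\ll\prod_p(1+2\nu_p(n))\le\tau(n)^2.$$
The first assertion follows by convolution with the estimate $4\sum_{t\le T}r_0(t)=\pi T+O(T^{3/4})$, which holds for all $T>0$. $\square$

### 5.2. End of the proof of Theorem 1.1

Theorems 2.1 and 2.2 give
$$G(X)\sim\tfrac\pi2c_SX^2.\tag{5.2}$$
Let $X_0=\sqrt B(\log B)^{-A}$, with $A$ a large constant.

The range $X_0<\|\mathbf x\|\le\sqrt B$ is covered by $O(\log\log B)$ dyadic intervals. In this range $r_0(F(\mathbf x))\ll g(F(\mathbf x))(\log\log B)^2$, by (2.1) and (b). By (5.2) and the second part of Lemma 5.1, its contribution to (5.1) is $O(B(\log\log B)^3)$.

For $\|\mathbf x\|\le X_0$ we use the first part of Lemma 5.1. By (3.4), the errors add up to $\ll B^{3/4}X_0^{1/2}(\log B)^{O(1)}$, with an exponent independent of $A$. This is $O(B)$ if $A$ is large enough. By partial summation and (5.2), the main terms add up to
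$$\frac{2B}\pi\Bigl(\frac{G(X_0)}{X_0^2}+2\int_1^{X_0}\frac{G(X)}{X^3}\,dX\Bigr)\sim2c_SB\log X_0\sim c_SB\log B.$$
This proves Theorem 1.1, subject to Theorem 2.2. $\square$

## 6. Peyre's constant: proof of Theorem 2.2

We check below that $\operatorname{Pic}S$ has rank $2$. In that case the constant of [P1] and [P2, formule 5.1] is
$$c_S=\alpha(S)\beta(S)\,\omega_H\bigl(S(\mathbb A_{\mathbb Q})^{\operatorname{Br}}\bigr).$$
Here $\beta(S)=\#(\operatorname{Br}S/\operatorname{Br}\mathbb Q)$. The number $\alpha(S)$ is the integral of $e^{-\langle-K_S,\cdot\rangle}$ over the dual of the effective cone, for the measure normalised by the dual lattice of $\operatorname{Pic}S$. Finally,
$$\omega_H=\lim_{s\to1}(s-1)^2L(s,\operatorname{Pic}\overline S)\cdot\omega_\infty\prod_pL_p(1,\operatorname{Pic}\overline S)^{-1}\omega_p,$$
where the $\omega_v$ are the local measures defined by the height.

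### 6.1. The factors $\alpha(S)$ and $\beta(S)$

Let $E$ be the divisor $t=0$, and let $\Phi$ be the class of a fibre. On the chart $x_2=t=1$, with $x=x_1$, the form
$$\varpi=\frac{dx\wedge dy_1}{2y_2}$$
is regular and nowhere zero. It has a simple pole along $E$. In the coordinates $x'=1/x$, $y_j'=y_j/x^2$ of the chart $x_1=t=1$, it equals $-x'^{-2}\,dx'\wedge dy_1'/(2y_2')$. Thus $\varpi^{-1}$ corresponds to the section $tx_2^2$, and $-K_S=E+2\Phi$.

**Lemma 6.1.** *We have $\operatorname{Pic}S=\mathbb ZE\oplus\mathbb Z\Phi$ and $\alpha(S)=1/2$.*

*Proof.* All closed fibres are integral, because no zero of $F$ has a residue field containing $i$. The generic fibre has no rational point, because the real fibres with $F<0$ have no real point. Its Picard group is therefore generated by the point $t=0$, of degree $2$. Hence $E$ and $\Phi$ generate $\operatorname{Pic}S$.

We have $\Phi^2=0$ and $E\cdot\Phi=2$. The curve $y_1=0$ has class $E+2\Phi$ and does not meet $E$, so $E^2=-4$. In particular, $E$ and $\Phi$ are independent.

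A prime divisor other than $E$, of class $aE+b\Phi$, meets $\Phi$ and $E$ non-negatively. This gives $a\ge0$ and $b\ge2a$. So $E$ and $\Phi$ generate the effective cone, and
$$\alpha(S)=\int_0^\infty\!\!\int_0^\infty e^{-s_1-2s_2}\,ds_1\,ds_2=\tfrac12.\qquad\square$$

We use the classical description of the Brauer group of a Châtelet surface [Sk, §7.1]. When no zero of $F$ has a residue field containing $i$, the map $\mathbf e\mapsto(-1,\prod_jF_j(x,1)^{e_j})$ induces an isomorphism
$$\Bigl\{\mathbf e\in(\mathbb Z/2\mathbb Z)^3:\sum_je_j\deg F_j\equiv0\bmod2\Bigr\}\Big/\langle(1,1,1)\rangle\ \cong\ \operatorname{Br}S/\operatorname{Br}\mathbb Q.$$
Hence $\beta(S)=2$, and the non-trivial class is $\mathcal A=(-1,F_3(x,1))$. In particular, $\alpha(S)\beta(S)=1$.

### 6.2. Expression of the Tamagawa measure

Let $D_j^\pm$, for $1\le j\le4$, be the components $y_1\pm iy_2=0$ of the singular geometric fibres. The classes $E$, $\Phi$ and $D_j^+-D_j^-$ form a basis of $\operatorname{Pic}\overline S\otimes\mathbb Q$. The Galois group acts on the last four through its permutation of the zeros of $F$, twisted by $\chi$. Therefore
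$$L(s,\operatorname{Pic}\overline S)=\zeta(s)^2L(s,\chi)^3L(s,\chi').$$
By (a), as $w\to\infty$,
$$\lim_{s\to1}(s-1)^2L(s,\operatorname{Pic}\overline S)\prod_{p\le w}L_p(1,\operatorname{Pic}\overline S)^{-1}\sim\prod_{p\le w}(1-1/p)^2.\tag{6.1}$$

The local measures are
$$\omega_v=\frac{|\varpi|_v}{\|(1,x,x^2,y_1,y_2)\|_v},$$
where $\|\cdot\|_p$ is the maximum norm and $\|\cdot\|_\infty$ is the norm (1.2). The same formula holds in the primed coordinates.

**Lemma 6.2.** *The image of $\omega_v$ on $\mathbb P^1(\mathbb Q_v)$ is the image, under $\mathbf x\mapsto[\mathbf x]$, of the following measure:*

- *for $v=\infty$, $\pi$ times Lebesgue measure on $\{\mathbf x\in[-1,1]^2:F(\mathbf x)>0\}$;*
- *for odd $p$, the measure on $\mathcal P_p$ with density $(1+1/p)^2g(p^{\nu_p(F(\mathbf x))})$;*
- *for $p=2$, the measure on $\mathcal P_2$ with density $\frac32\bigl(1+(-1,F(\mathbf x))_2\bigr)$.*

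*Proof.* Divide $\mathbb P^1(\mathbb Q_v)$ into the sets $|x|_v\le1$ and $|x'|_v<1$, with the measures $dx$ and $dx'$. For $v=\infty$ the resulting measure is the image of Lebesgue measure on $[-1,1]^2$. For $v=p$ it is $1+1/p$ times the image of the probability measure on $\mathcal P_p$. It remains to integrate along the fibre $y_1^2+y_2^2=n$, where $n\ne0$ is $F(x,1)$ or $F(1,x')$.

For $v=\infty$ the denominator of $\omega_\infty$ equals $1$ on this fibre. The integral of $|dy_1/2y_2|$ is $\pi$ if $n>0$, and the fibre is empty if $n<0$.

For $p\equiv1\bmod4$, use the coordinates $y_1\pm iy_2$ and let $\nu=\nu_p(n)$. The integral is
$$\int_{\mathbb Q_p^\times}\frac{d\xi}{|\xi|_p\max\{1,|\xi|_p,|n/\xi|_p\}}=\Bigl(1-\frac1p\Bigr)\Bigl(\nu+1+\frac2{p-1}\Bigr)=\Bigl(1+\frac1p\Bigr)g(p^\nu).$$

For the other primes, $\mathbb Q_p(i)$ is a field with ring of integers $\mathbb Z_p[i]$. All points of the fibre are then integral, so the denominator is $1$. The measure $|dy_1/2y_2|_p$ is the quotient of $dy_1\,dy_2$ by $dn$, and is therefore preserved by multiplication by $\mathbb Q_p(i)^\times$. Hence all non-empty fibres have the same mass, namely the volume of $\mathbb Z_p[i]^\times$ divided by the volume of its group of norms.

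This ratio is $(1-p^{-2})/(1-p^{-1})=1+1/p$ for $p\equiv3\bmod4$, and $(1/2)/(1/4)=2$ for $p=2$. The fibre is non-empty exactly when $(-1,n)_p=1$, which gives the stated densities. $\square$

### 6.3. End of the proof of Theorem 2.2

At a local point above $[\mathbf x_v]$, with $F(\mathbf x_v)\ne0$, the value of $\mathcal A$ is $(-1,F_3(\mathbf x_v))_v$.

This value is $1$ at every good prime $p$. The only case to check is that of $p\equiv3\bmod4$ and $p\mid F_3(\mathbf x_p)$, with $\mathbf x_p\in\mathcal P_p$. Then $\nu_p(F_3(\mathbf x_p))=\nu_p(F(\mathbf x_p))$, which is even because the fibre has a point.

So, for large $w$, the indicator function of $S(\mathbb A_{\mathbb Q})^{\operatorname{Br}}$ equals $(1+\varepsilon_3)/2$ almost everywhere. Moreover, wherever $g(k)\neq0$ on $\mathcal X_w$, we have $(-1,F(\mathbf x_v))_v=1$ for $v=\infty$ and for every odd $v\le w$. There we have
$$(-1,F(\mathbf x_2))_2=\varepsilon_1\varepsilon_2\varepsilon_3.$$
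Since $\alpha(S)\beta(S)=1$, it follows from (6.1) and Lemma 6.2 that
$$c_S=\lim_{w\to\infty}\frac{2\pi}3\prod_{p\le w}\Bigl(1-\frac1{p^2}\Bigr)^2\int_{\mathcal X_w}g(k)\,\frac{1+\varepsilon_3}2\,(1+\varepsilon_1\varepsilon_2\varepsilon_3).\tag{6.2}$$

The involution $\mathbf x_\infty\mapsto-\mathbf x_\infty$ of $\mathcal X_w$ preserves the measure. It fixes $k$ and $\varepsilon_3$, and changes the signs of $\varepsilon_1$ and $\varepsilon_2$. Averaging $W$ over it gives
$$I(w)=\int_{\mathcal X_w}g(k)(1+\varepsilon_3)(1+\varepsilon_1\varepsilon_2)=\int_{\mathcal X_w}g(k)(1+\varepsilon_3)(1+\varepsilon_1\varepsilon_2\varepsilon_3).$$
Comparing with (6.2), we conclude that
$$\lim_{w\to\infty}I(w)=\frac{3\zeta(2)^2}\pi c_S=\frac\pi2\zeta(2)c_S.$$

Finally, the Brauer–Manin set is open, and it is non-empty because $S$ has a rational point above the zero of $F_1$. Hence $c_S>0$. This completes the proof of Theorem 2.2, and with it that of Theorem 1.1. $\square$
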